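\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage[centertags]{amsmath}
\usepackage{amsthm}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{thm*}{Theorem}
\newtheorem*{ntt}{Notation}
\newtheorem{problem}{Problem}

\newcommand{\N}{\mathbb{N}}
\newcommand{\ee}{\varepsilon}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Ent}{\mathcal{E}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\iii}[1]{{\left\vert\kern-0.25ex\left\vert\kern-0.25ex\left\vert #1
  \right\vert\kern-0.25ex\right\vert\kern-0.25ex\right\vert}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\wlim}{w-lim}

\begin{document}

\title[Distortion in every spreading model]{The distortion of Hilbert space can persist in every spreading model}
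\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2010]{Primary 46B03, 46B06, 46B25, 46B45}
\keywords{Distortion, spreading models, asymptotic models, saturation under constraints}

\begin{abstract}
Given $1<p<\infty$, $D>1$ and $\ee>0$, we construct a norm on $\ell_p$ which is $D$-equivalent to the usual one, and all of whose spreading models and asymptotic models are at Banach--Mazur distance at least $D-\ee$ from $\ell_p$. This answers a question of Halbeisen and Odell, in particular for Hilbert space. The estimate is optimal, and it is not improved by iterating the models or by passing to subspaces. We also show that any finite $1$-unconditional basis can be made to appear, almost isometrically, in every infinite dimensional subspace of every such model.
\end{abstract}

\maketitle

\section{Introduction}

A basic question about an equivalent norm on a classical sequence space is how much of the original geometry can be recovered from it. R.C. James showed that every renorming of $\ell_1$ or $c_0$ contains almost isometric copies of the original space \cite{J}. For $1<p<\infty$ the question became known as the distortion problem, and it was solved by E. Odell and Th. Schlumprecht \cite{OS1}: for every $K$ there is an equivalent norm on $\ell_p$ in which no subspace is $K$-isomorphic to $\ell_p$. Finite dimensional structure cannot be destroyed in this way. By J-L. Krivine's theorem \cite{K}, every renorming of $\ell_p$ has arbitrarily long finite block sequences that are almost isometrically equivalent to the unit vector basis of $\ell_p^n$.

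The spreading models of A. Brunel and L. Sucheston \cite{BS}, and the more general asymptotic models of L. Halbeisen and Odell \cite{HO}, lie between these two results. They are infinite dimensional, but each of their vectors only involves finitely many terms of the generating sequences, chosen as far out as one likes. Krivine's theorem provides, for each $n$, a spreading model of a given renorming of $\ell_p$ whose first $n$ terms almost isometrically span $\ell_p^n$. It does not say whether one spreading model can serve for all $n$. Halbeisen and Odell asked whether the distortion theorem has a counterpart for asymptotic models \cite[Section 6]{HO}. That is, given $K>1$, or at least for some $K>1$, can $\ell_p$ be renormed so that its asymptotic models fail to be $K$-equivalent to the unit vector basis? They noted that the question is open for spreading models as well.

Spaces with no $\ell_p$ or $c_0$ spreading model were constructed by Odell and Schlumprecht \cite{OS2}, and S.A. Argyros, V. Kanellopoulos and K. Tyros obtained the same conclusion for iterated spreading models \cite{AKT}. These examples contain no copy of $\ell_p$, so they leave the question about renormings untouched. As far as we know, no $K>1$ was known for which all spreading models of some renorming of $\ell_p$ fail to be $K$-equivalent to the unit vector basis. We answer the question with the following theorem.

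\begin{thm*}
Let $1<p<\infty$, $D>1$ and $\ee>0$. There exists a $1$-unconditional norm $\iii{\cdot}$ on $\ell_p$ with $\|x\|_p\leqslant\iii{x}\leqslant D\|x\|_p$ for all $x$, such that the space $X=(\ell_p,\iii{\cdot})$ has the following properties.
\begin{itemize}
\item[(i)] Every spreading model and every asymptotic model of $X$ is at Banach--Mazur distance at least $D-\ee$ from $\ell_p$.
\item[(ii)] More generally, let $Z$ be an infinite dimensional subspace of a space obtained from $X$ by passing to an asymptotic model finitely many times. Then every isomorphic embedding $T:Z\to\ell_p$ satisfies $\|T\|\|T^{-1}\|\geqslant D-\ee$.
\end{itemize}
\end{thm*}

All the models in question are $D$-isomorphic to $\ell_p$, so the estimate is optimal. By James' theorem there is no such result for $\ell_1$ or $c_0$. The Theorem is a consequence of Theorem \ref{T:general}, which allows one to prescribe the finite dimensional structure that every model must contain. For instance, given $n$, there is a renorming of Hilbert space such that every subspace of every spreading model contains an almost isometric copy of $\ell_r^n$ for all $1\leqslant r\leqslant\infty$.

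The proof in \cite{OS1} produces a sequence of almost orthogonal subsets of the sphere of $\ell_p$, each of which comes arbitrarily close to every block subspace. A vector near one of these sets is built from a block sequence in several stages, and the number of terms used at each stage depends on the supports of the terms used before. This is enough to place \emph{some} badly behaved model in every subspace, by the argument of Lemma \ref{L:layer} below. To reach \emph{every} model, the coefficients have to be fixed before the terms are chosen. We construct almost orthogonal sets $C_j$, $j\in\N$, with this stronger property. In particular, for every normalized block sequence $(z_k)_k$ in $\ell_p$ and every $j$, there are scalars $a_1,\ldots,a_d$ and an infinite set $M$ such that
\[
\sum_{i=1}^d a_iz_{k_i}\in C_j\quad\text{for all } k_1<\cdots<k_d \text{ in } M.
\]

Our norms resemble the layered form of saturation under constraints which K. Beanland, D. Freeman and P. Motakis used to obtain disconnected Krivine sets \cite{BFM}. It originates in \cite{OS2}, \cite{OS3} and was developed in \cite{ABM}. In \cite{BFM} the bottom layer of the norming set contains averages, each of which carries a size. A higher layer combines functionals with coefficients from the ball of some $\ell_q$, but only if their sizes increase rapidly. An index, which records how functionals of large size act on a block sequence, then determines its spreading models.

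We first work in an auxiliary space $Y$ with two layers, whose norm satisfies
\[
\|y\|=\max\bigg\{\|y\|_\infty,\Big(\sum_{j}\|y\|_j^2\Big)^{1/2}\bigg\},\qquad
\|y\|_j=\frac{1}{m_j}\sup\sum_{q=1}^{n_j}\|E_qy\|,
\]
the supremum being over successive intervals $E_q$. Up to the choice of parameters, this is the norm used in \cite{OS2} to exclude $\ell_p$ spreading models. We use a vector valued index, namely the weak limit in $\ell_2$ of the profiles $(\|y\|_j)_j$. The part of a profile that is seen by the index is essentially carried by finitely many sizes. Later vectors can be made to avoid these sizes by a choice of coefficients that depends only on the index. The remaining part is automatically almost orthogonal to the profiles of the later vectors. This removes the dependence on supports. The resulting vectors of $Y$ are transferred to $\ell_p$ by the entropy method of \cite{OS1}, and we include proofs of the facts that we need from that paper.

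A weak form of the constraint of \cite{BFM} is then used in $\ell_p$ itself. The elements of the dual sets $C_j^*$ play the role of averages of size $j$, and the new norm is given by a single layer that combines functionals of increasing sizes. Constraints of this kind, on weights, appear in \cite{AM}.

In Section 2 we fix notation and describe all iterated asymptotic models in one framework. The space $Y$ is defined in Section 3, and the necessary estimates in it are proved in Section 4. Section 5 introduces the sets $C_j$ and shows that they are almost orthogonal. In Section 6 we prove that they are met by every model. The norm on $\ell_p$ is defined, and the Theorem is proved, in Section 7.

\section{Preliminaries}

All spaces are real. We fix $1<p<\infty$ and write $p'$ for the conjugate exponent. Products, powers, moduli, minima and positive parts of sequences are taken coordinatewise, and $\langle x,y\rangle=\sum_ix(i)y(i)$. For $x\in c_{00}$ we denote by $\ran x$ the smallest interval containing $\supp x$, and by $Ex$ the restriction of $x$ to a set $E$. We write $x<y$ if $\max\supp x<\min\supp y$. The set of finitely supported vectors of norm one in $\ell_p$ is denoted by $S$.

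Given an ultrafilter $\V$ on a set $\Omega$, a statement holds \emph{almost surely} if it holds on a member of $\V$. Every map from $\Omega$ into a compact Hausdorff space has a limit along $\V$. For maps into the unit ball of $\ell_2$ with the weak topology, we denote this limit by $\wlim_\V$.

Let $Z$ be a Banach space, let $(z^i_k)_k$, $i\in\N$, be normalized weakly null sequences in $Z$, and let $\U$ be a free ultrafilter on $\N$. The completion of $c_{00}$ under the norm
\[
\Big\|\sum_{i=1}^dc_ie_i\Big\|=\lim_{k_1,\U}\cdots\lim_{k_d,\U}\Big\|\sum_{i=1}^dc_iz^i_{k_i}\Big\|
\]
is called an \emph{asymptotic model} of $Z$. If the sequence $(z^i_k)_k$ does not depend on $i$, it is called a \emph{spreading model}. The usual definitions start from normalized basic sequences and ask for ordinary limits. The spaces we consider are reflexive, so their normalized basic sequences are weakly null, and our definition covers the usual ones. An \emph{iterated asymptotic model} of $Z$ is a space $Z_r$, $r\geqslant0$, where $Z_0=Z$ and each $Z_{s+1}$ is an asymptotic model of $Z_s$.

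The next definition isolates the only property of these limits that we shall use.

\begin{defn}\label{D:system}
A \emph{system} $\bx$ consists of an ultrafilter $\V$ on a set $\Omega$ and maps $x_i:\Omega\to c_{00}$, $i\in\N$, satisfying the following.
\begin{itemize}
\item[(S1)] For every $i$, almost surely $x_i\in S$ and $x_i<x_{i+1}$.
\item[(S2)] Let $s<t$, and let $\phi=\phi(x_1,\ldots,x_s)$ and $\psi=\psi(x_{s+1},\ldots,x_t)$ be arbitrary functions of the indicated vectors, with values in the unit ball of $\ell_2$. Then
\[
\lim_\V\langle\phi,\psi\rangle=\Big\langle\wlim_\V\phi,\ \wlim_\V\psi\Big\rangle .
\]
\end{itemize}
For $a\in c_{00}$ we write $x(a)=\sum_ia_ix_i$. If $\iii{\cdot}$ is an equivalent norm on $\ell_p$, we set $\iii{a}_\bx=\lim_\V\iii{x(a)}$.
\end{defn}

By (S1), almost surely $\|x(a)\|_p=\|a\|_p$. Hence, if $\alpha\|\cdot\|_p\leqslant\iii{\cdot}\leqslant\beta\|\cdot\|_p$, then $\iii{\cdot}_\bx$ extends to a norm on $\ell_p$ that satisfies the same inequalities. The \emph{trivial system} is the one in which $\Omega$ is a singleton and $x_i=e_i$.

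\begin{rem}\label{R:block}
If $\bx$ is a system and $b^1<b^2<\cdots$ are in $S$, then $(x(b^i))_i$ is a system with the same ultrafilter. Indeed, (S1) is clear. For (S2), put $r=\max\supp b^s$. The first $s$ of the new vectors are functions of $x_1,\ldots,x_r$, and each of the others is a function of finitely many $x_i$ with $i>r$.
\end{rem}

\begin{lem}\label{L:array}
Let $\bx$ be a system with ultrafilter $\V$, and let $\U$ be a free ultrafilter on $\N$. For each $i$ let $(a^i_k)_k$ be a sequence in $S$ with $\lim_k\min\supp a^i_k=\infty$. Then there is a system $\bx'$, with ultrafilter $\V'$, such that for every $d$ and every map $G$ from $c_{00}^d$ into a compact Hausdorff space,
\begin{equation}\label{E:array}
\lim_{\V'}G(x'_1,\ldots,x'_d)=\lim_{k_1,\U}\cdots\lim_{k_d,\U}\lim_\V G\big(x(a^1_{k_1}),\ldots,x(a^d_{k_d})\big).
\end{equation}
\end{lem}

\begin{proof}
Let $\U^d$ be the ultrafilter on $\N^d$ corresponding to the iterated limit $\lim_{k_1,\U}\cdots\lim_{k_d,\U}$. The sets $\{\mathbf{k}\in\N^\N:(k_1,\ldots,k_d)\in A\}$, with $d\in\N$ and $A\in\U^d$, have the finite intersection property. Let $\mathcal{W}$ be an ultrafilter containing them, and let $\V'$ be the ultrafilter on $\N^\N\times\Omega$ corresponding to $\lim_{\mathcal{W}}\lim_\V$. Define $x'_i(\mathbf{k},\omega)=x(a^i_{k_i})(\omega)$. Then \eqref{E:array} holds.

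For every $t$, we have $a^1_{k_1}<\cdots<a^t_{k_t}$ for $\U^t$-almost all $(k_1,\ldots,k_t)$. This gives (S1). Let $\phi$ and $\psi$ be as in (S2), and put
\begin{align*}
\Phi(k_1,\ldots,k_s)&=\wlim_\V\phi\big(x(a^1_{k_1}),\ldots,x(a^s_{k_s})\big),\\
\Psi(k_{s+1},\ldots,k_t)&=\wlim_\V\psi\big(x(a^{s+1}_{k_{s+1}}),\ldots,x(a^t_{k_t})\big).
\end{align*}
Whenever $a^1_{k_1}<\cdots<a^t_{k_t}$, Remark \ref{R:block} shows that the $\V$-limit of the corresponding inner product is $\langle\Phi,\Psi\rangle$. The limits in $k_{s+1},\ldots,k_t$ affect only $\Psi$, and those in $k_1,\ldots,k_s$ affect only $\Phi$. Therefore
\[
\lim_{\V'}\langle\phi,\psi\rangle=\Big\langle\wlim_{\U^s}\Phi,\ \wlim_{\U^{t-s}}\Psi\Big\rangle=\Big\langle\wlim_{\V'}\phi,\ \wlim_{\V'}\psi\Big\rangle .\qedhere
\]
\end{proof}

\begin{prop}\label{P:models}
Let $\iii{\cdot}$ be an equivalent norm on $\ell_p$. Every iterated asymptotic model of $(\ell_p,\iii{\cdot})$ is isometric to $(\ell_p,\iii{\cdot}_\bx)$ for some system $\bx$.
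\end{prop}

\begin{proof}
The space itself is given by the trivial system. By induction, it suffices to consider an asymptotic model of $(\ell_p,\iii{\cdot}_\bx)$, generated by normalized weakly null sequences $(z^i_k)_k$ and an ultrafilter $\U$. Put $t_i=\lim_{k,\U}\|z^i_k\|_p\in(0,\infty)$. By weak nullity there are $a^i_k\in S$ such that, for each $i$,
\[
\lim_k\min\supp a^i_k=\infty\quad\text{and}\quad\lim_{k,\U}\|t_i^{-1}z^i_k-a^i_k\|_p=0 .
\]
Let $\bx'$ be given by Lemma \ref{L:array}. In the asymptotic model, the norm of $\sum_{i=1}^dc_it_i^{-1}e_i$ equals
\[
\lim_{k_1,\U}\cdots\lim_{k_d,\U}\iii{\sum_{i=1}^dc_ia^i_{k_i}}_\bx=\iii{\sum_{i=1}^dc_ie_i}_{\bx'},
\]
by \eqref{E:array} for a map with values in $[0,\infty]$. This gives the required isometry.
\end{proof}

\section{The definition of the space $Y$.}

Define
\[
m_j=2^{j+3},\qquad n_0=4,\qquad n_j=n_{j-1}^{\,j+3}\quad(j\in\N).
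\]
We shall use the following properties of these numbers:
\begin{equation}\label{E:param}
\Big(\sum_{l\geqslant1}m_l^{-2}\Big)^{1/2}\leqslant\frac18,\qquad
\Big(\sum_{l\geqslant j}m_l^{-2}\Big)^{1/2}\leqslant\frac{3}{2m_j},\qquad
\lim_j\frac{\log m_j}{\log n_j}=0 .
\end{equation}

Let $W$ be the smallest subset of $c_{00}$ which contains $0$ and the functionals $e_i^*$, $i\in\N$, and is closed under the two operations below.

\subsection*{Functionals of order-$0$.}
If $f_1<\cdots<f_d$ are in $W$ and $d\leqslant n_j$, then $m_j^{-1}\sum_{q=1}^df_q$ is in $W$. Such a functional is called an \emph{average of size} $j$. We regard $0$ as an average of every size.

\subsection*{Functionals of order-$1$.}
If $g_1,\ldots,g_d$ are averages of strictly increasing sizes, and $c_1,\ldots,c_d$ are non-negative with $\sum_qc_q^2\leqslant1$, then $\sum_{q=1}^dc_qg_q$ is in $W$. The constraint concerns the sizes only, and the supports of the $g_q$ may overlap.

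\medskip

By induction and \eqref{E:param}, all coordinates of all elements of $W$ lie in $[0,1]$. Another induction shows that $W$ is closed under restrictions to subsets of $\N$. For $y\in c_{00}$ and $j\in\N$ put
\[
\|y\|=\sup_{f\in W}\langle f,|y|\rangle,\qquad
\|y\|_j=\sup\{\langle g,|y|\rangle: g\text{ is an average of size }j\}.
\]
The space $Y$ is the completion of $(c_{00},\|\cdot\|)$. Its norm is $1$-unconditional, and it lies between the norms of $\ell_\infty$ and $\ell_1$.

\begin{ntt}
In Sections 3 to 6, a norm with subscript $j$ or $l$ always denotes one of the seminorms just defined. The norms of $\ell_1$ and $\ell_2$ are written $\|\cdot\|_{\ell_1}$ and $\|\cdot\|_{\ell_2}$. The \emph{profile} of $y\in c_{00}$ is the sequence $\lambda(y)=(\|y\|_j)_j$. For $f\in c_{00}$ we put $\|f\|_*=\sup\{\langle|f|,|y|\rangle:\|y\|\leqslant1\}$.
\end{ntt}

\begin{rem}
The definition of $W$ gives, for every $y\in c_{00}$,
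\begin{equation}\label{E:norm}
\|y\|=\max\big\{\|y\|_\infty,\ \|\lambda(y)\|_{\ell_2}\big\}.
\end{equation}
Since $W$ is closed under restrictions, we also have
\begin{equation}\label{E:jnorm}
\|y\|_j=\frac1{m_j}\sup\bigg\{\sum_{q=1}^d\|E_qy\|:\ d\leqslant n_j,\ E_1<\cdots<E_d\text{ intervals}\bigg\}.
\end{equation}
In particular, if $d\leqslant n_j$ and $f_1<\cdots<f_d$ are non-negative with $\|f_q\|_*\leqslant1$, then
\begin{equation}\label{E:dual}
\Big\langle\frac1{m_j}\sum_{q=1}^df_q,\ |y|\Big\rangle\leqslant\|y\|_j\quad\text{for all }y\in c_{00}.
\end{equation}
\end{rem}

\section{Basic norm evaluations on block sequences of $Y$.}

Both estimates of this section rely on the following count. Let $y_1<\cdots<y_N$ be non-zero vectors and let $E_1<\cdots<E_d$ be intervals. Then
\begin{equation}\label{E:count}
\#\{(q,t):E_q\cap\ran y_t\neq\varnothing\}\leqslant N+d .
\end{equation}
Indeed, these intersections are pairwise disjoint, and each of them begins at the left endpoint of some $E_q$ or of some $\ran y_t$.

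\begin{lem}\label{L:average}
Let $y_1<\cdots<y_N$ be non-zero vectors of norm at most one in $Y$, and let $u=\frac1N\sum_{t=1}^Ny_t$. Then $\|u\|_l\leqslant2/m_l$ whenever $n_l\leqslant N$.
\end{lem}

\begin{proof}
If $E_1<\cdots<E_d$ are intervals and $d\leqslant n_l$, then \eqref{E:count} gives $\sum_q\|E_qu\|\leqslant(N+d)/N\leqslant2$. Apply \eqref{E:jnorm}.
\end{proof}

The next result is a version of the estimate for rapidly increasing sequences, which goes back to \cite{S}. Its hypothesis involves only the profiles of the vectors, and not the sizes of their supports.

\begin{prop}\label{P:ris}
Let $j\in\N$, and let $u_1<\cdots<u_{n_j}$ be non-zero vectors of norm at most one in $Y$. Suppose that $\mu_1,\ldots,\mu_{n_j}$ are non-negative elements of the unit ball of $\ell_2$ such that
\begin{itemize}
\item[(a)] $\|u_i\|_l\leqslant2/m_l+\mu_i(l)$ for all $i$ and $l$, and
\item[(b)] $\langle\mu_i,\mu_{i'}\rangle\leqslant1/n_j$ for $i\neq i'$.
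\end{itemize}
Then the vector $y=\frac{m_j}{n_j}\sum_{i=1}^{n_j}u_i$ satisfies $\|y\|\leqslant12$, and $\|y\|_l\leqslant48/m_l$ for all $l<j$.
\end{prop}

\begin{proof}
Define $\gamma\in[1/2,1)$ by $n_{j-1}^{1-\gamma}=2$, so that $n_j^{1-\gamma}=m_j$. For $r\geqslant0$ put $\varphi(r)=r/m_j+r^\gamma$. For an interval $I\subset\{1,\ldots,n_j\}$ write $u_I=\sum_{i\in I}u_i$. Let $A$ be the maximum of $\|u_I\|/\varphi(\#I)$ over all non-empty intervals $I$.

Fix an interval $I$ with $r=\#I>n_{j-1}$. We estimate the large and the small sizes separately.

\noindent{\em Sizes $l\geqslant j$.} By (b), $\|\sum_{i\in I}\mu_i\|_{\ell_2}^2\leqslant r+r^2/n_j\leqslant2r$. Hence (a) and \eqref{E:param} give
\begin{equation}\label{E:large}
\Big(\sum_{l\geqslant j}\|u_I\|_l^2\Big)^{1/2}\leqslant\frac{3r}{m_j}+\sqrt{2r}\leqslant3\varphi(r).
\end{equation}

\noindent{\em Sizes $l<j$.} Let $E_1<\cdots<E_d$ be intervals with $d\leqslant n_l$. Note that $d\leqslant n_{j-1}<r$. The sets $I_q=\{i\in I:E_q\cap\ran u_i\neq\varnothing\}$ are intervals, and $\sum_q\#I_q\leqslant2r$ by \eqref{E:count}. By unconditionality and H\"older's inequality,
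\[
\sum_{q=1}^d\|E_qu_I\|\leqslant A\sum_{q=1}^d\varphi(\#I_q)\leqslant A\Big(\frac{2r}{m_j}+d^{1-\gamma}(2r)^\gamma\Big)\leqslant4A\varphi(r).
\]
Thus
\begin{equation}\label{E:small}
\|u_I\|_l\leqslant\frac{4A\varphi(r)}{m_l}\quad\text{for }l<j .
\end{equation}

We have $\|u_I\|_\infty\leqslant1\leqslant\varphi(r)$. So \eqref{E:norm}, \eqref{E:param}, \eqref{E:large} and \eqref{E:small} yield
\[
\|u_I\|\leqslant(A/2+3)\varphi(r).
\]
If instead $1\leqslant r=\#I\leqslant n_{j-1}$, then $\|u_I\|\leqslant r\leqslant2r^\gamma\leqslant2\varphi(r)$. We conclude that $A\leqslant A/2+3$, that is, $A\leqslant6$.

Finally, take $I=\{1,\ldots,n_j\}$. Since $\varphi(n_j)=2n_j/m_j$, the definition of $A$ gives $\|y\|\leqslant12$, and \eqref{E:small} gives $\|y\|_l\leqslant48/m_l$ for $l<j$.
\end{proof}

\section{Almost orthogonal subsets of the sphere of $\ell_p$.}

A \emph{density} is a non-negative $h\in c_{00}$ with $\sum_ih(i)=1$. We shall classify densities by the way they factor as products of a vector in $Y$ and a functional on $Y$. Lemma \ref{L:factor} is Lozanovskii's factorization \cite{L}, in the form used in \cite{Gi} and \cite{OS1}. Lemma \ref{L:good} and the proof of Proposition \ref{P:disjoint} follow \cite{OS1}.

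For a density $h$ and $y\geqslant0$ write $\langle h,\log y\rangle=\sum_{i\in\supp h}h(i)\log y(i)$, with the value $-\infty$ allowed. Define
\[
\Ent(h)=\sup\{\langle h,\log y\rangle:\ y\geqslant0,\ \|y\|\leqslant1\}.
\]
By homogeneity, every non-zero $y\geqslant0$ satisfies
\begin{equation}\label{E:homog}
\langle h,\log y\rangle\leqslant\Ent(h)+\log\|y\| .
\end{equation}

\begin{lem}\label{L:factor}
For every density $h$ there are non-negative $y_h$ and $f_h$, with the same support as $h$, such that $h=y_hf_h$, $\|y_h\|\leqslant1$, $\|f_h\|_*\leqslant1$ and $\Ent(h)=\langle h,\log y_h\rangle$.
\end{lem}

\begin{proof}
In the definition of $\Ent(h)$ it suffices to consider $y$ supported in $\supp h$. By compactness and upper semicontinuity the supremum is attained at some such $y_h$. The supremum is finite, because $y=h$ is admissible. Hence $y_h$ is positive on $\supp h$. Put $f_h=h/y_h$ on $\supp h$ and $f_h=0$ elsewhere. Let $z\geqslant0$ with $\|z\|\leqslant1$. The function $t\mapsto\langle h,\log((1-t)y_h+tz)\rangle$ attains its maximum over $[0,1]$ at $t=0$. Its right derivative there is $\langle f_h,z\rangle-1$, so $\langle f_h,z\rangle\leqslant1$.
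\end{proof}

\begin{defn}
Let $L\in\N$ and $0<\tau<1$. A density $h$ is called \emph{$(L,\tau)$-good} if there are non-negative $u$ and $f$, supported in $\supp h$, such that
\[
\|u\|\leqslant1,\quad\|f\|_*\leqslant1,\quad\|(h-2uf)^+\|_{\ell_1}\leqslant\tau\quad\text{and}\quad\|u\|_l\leqslant2/m_l\ \text{ for }l\leqslant L .
\]
\end{defn}

Note that $u\neq0$, because $\tau<1$. Given densities $h_1<h_2<\cdots$ and a non-empty finite interval $I$, we write $h_I=\frac{1}{\#I}\sum_{i\in I}h_i$.

\begin{lem}\label{L:good}
For every $L\in\N$ and $0<\tau<1$ there exists $M\in\N$ with the following property. For any densities $h_1<\cdots<h_M$ there is an interval $I\subset\{1,\ldots,M\}$ such that $h_I$ is $(L,\tau)$-good.
\end{lem}

\begin{proof}
Put $N=n_L$. By \eqref{E:param} there are $j$ and $k$ such that $N^k\leqslant n_j$ and $\log m_j\leqslant k\tau/6$. Let $M=N^k$. For $0\leqslant s\leqslant k$ let $\mathcal{I}_s$ be the partition of $\{1,\ldots,M\}$ into intervals of length $N^s$, and let $\Ent_s$ be the mean of the numbers $\Ent(h_I)$, $I\in\mathcal{I}_s$.

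Let $h$ be the average of $h_1,\ldots,h_M$, and let $E_i=\ran h_i$. By \eqref{E:jnorm} we have $\sum_i\|E_iy_h\|\leqslant m_j$. Using \eqref{E:homog} and the concavity of the logarithm, we obtain
\[
\Ent_k=\frac1M\sum_{i=1}^M\langle h_i,\log E_iy_h\rangle\leqslant\Ent_0+\frac1M\sum_{i=1}^M\log\|E_iy_h\|\leqslant\Ent_0+\log\frac{m_j}{M}.
\]
This can be rewritten as
\[
\sum_{s=1}^k(\Ent_s-\Ent_{s-1}+\log N)\leqslant\log m_j\leqslant k\tau/6 .
\]
Hence there are $s\geqslant1$ and $I\in\mathcal{I}_s$ such that, if $I_1<\cdots<I_N$ are the members of $\mathcal{I}_{s-1}$ contained in $I$, then
\begin{equation}\label{E:gain}
\Ent(h_I)\leqslant\frac1N\sum_{t=1}^N\Ent(h_{I_t})-\log N+\frac\tau6 .
\end{equation}

Put $u=\frac1N\sum_{t=1}^Ny_{h_{I_t}}$ and $f=f_{h_I}$. Then $\|u\|\leqslant1$ and $\|f\|_*\leqslant1$. By Lemma \ref{L:average}, $\|u\|_l\leqslant2/m_l$ for $l\leqslant L$. On $\supp h_I$ define $\rho=u/y_{h_I}$, so that $uf=\rho h_I$. We have
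\[
\langle h_I,\log u\rangle=\frac1N\sum_{t=1}^N\Ent(h_{I_t})-\log N,
\]
and so \eqref{E:gain} says that $\langle h_I,\log\rho\rangle\geqslant-\tau/6$. Also $\langle h_I,\rho\rangle=\langle f,u\rangle\leqslant1$. Therefore
\[
\langle h_I,\ \rho-1-\log\rho\rangle\leqslant\tau/6 .
\]
The function $t-1-\log t$ is non-negative, and for $t<1/2$ it exceeds $\log2-1/2>1/6$. Thus the set where $\rho<1/2$ has $h_I$-mass at most $\tau$. Outside this set $h_I\leqslant2uf$, which completes the proof.
\end{proof}

\begin{defn}\label{D:exact}
Let $j\in\N$. A density $h$ is called \emph{$j$-exact} if there are non-negative $y,g\in c_{00}$ such that
\begin{itemize}
\item[(i)] $\|y\|\leqslant12$, and $\|y\|_l\leqslant48/m_l$ for all $l<j$,
\item[(ii)] $\langle g,|z|\rangle\leqslant\|z\|_j$ for all $z\in c_{00}$, and
\item[(iii)] $\|(h-2yg)^+\|_{\ell_1}\leqslant1/m_j$.
\end{itemize}
We define
\begin{align*}
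C_j&=\{x\in c_{00}:\ |x|^p\text{ is a $j$-exact density}\},\\
C_j^*&=\{f\in c_{00}:\ |f|^{p'}\text{ is a $j$-exact density}\}.
\end{align*}
\end{defn}

These sets lie in the unit spheres of $\ell_p$ and $\ell_{p'}$ respectively, and they are invariant under changes of signs. If $x\in C_j$, then $x^*=\sgn(x)|x|^{p-1}$ belongs to $C_j^*$, has the same support as $x$, and satisfies $\langle x^*,x\rangle=1$.

\begin{prop}\label{P:disjoint}
There is a sequence $\eta_l\downarrow0$ such that $|\langle f,x\rangle|\leqslant\eta_{\min\{j,l\}}$ whenever $j\neq l$, $x\in C_j$ and $f\in C_l^*$.
\end{prop}

\begin{proof}
Let $l<j$. Let $h$ be $j$-exact with witnesses $y,g$, and let $h'$ be $l$-exact with witnesses $y',g'$. Then $\langle g',y\rangle\leqslant\|y\|_l\leqslant48/m_l$ and $\langle g,y'\rangle\leqslant\|y'\|_j\leqslant12$. Coordinatewise we have
\[
\min\{h,h'\}\leqslant(h-2yg)^++(h'-2y'g')^++2\sqrt{(g'y)(gy')}.
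\]
Summing and applying the Cauchy--Schwarz inequality, we get
\[
\|\min\{h,h'\}\|_{\ell_1}\leqslant\frac2{m_l}+2\sqrt{\frac{48\cdot12}{m_l}}\leqslant\frac{49}{\sqrt{m_l}}=:\delta_l .
\]

Now let $x\in C_j$ and $f\in C_l^*$ with $j\neq l$ in either order, and put $\delta=\delta_{\min\{j,l\}}$. Let $E$ be the set of coordinates where $|x|^p\leqslant|f|^{p'}$. By the above, $\|Ex\|_p^p\leqslant\delta$ and $\|(\N\setminus E)f\|_{p'}^{p'}\leqslant\delta$. H\"older's inequality on $E$ and on its complement gives $|\langle f,x\rangle|\leqslant\delta^{1/p}+\delta^{1/p'}$. So we may take $\eta_l=\delta_l^{1/p}+\delta_l^{1/p'}$.
\end{proof}

\section{Exact vectors in the asymptotic models of $\ell_p$.}

We now show that every system meets every set $C_j$, with coefficients that do not depend on the point of $\Omega$. The weak limits $\bar\mu_i$ in the proof are the indices described in the introduction.

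\begin{thm}\label{T:exact}
Let $\bx$ be a system and let $j\in\N$. There exists $a\in S$ such that almost surely $x(a)\in C_j$.
\end{thm}

\begin{proof}
Put $h_t=|x_t|^p$ and $\tau=1/m_j$. Any finitely many of the $h_t$ are almost surely successive densities. For each $L$ and each $(L,\tau)$-good density, fix once and for all a pair $(u,f)$ that witnesses this property.

Set $L_0=1$. We recursively choose intervals $I_1<\cdots<I_{n_j}$ and integers $L_0<L_1<\cdots<L_{n_j}$, none of which depends on the point of $\Omega$. Suppose that $L_{i-1}$ and the intervals preceding $I_i$ have been chosen. Let $M$ be given by Lemma \ref{L:good} for $L_{i-1}$ and $\tau$. Apply that lemma to $M$ consecutive terms of $(h_t)_t$ whose indices lie beyond the intervals already chosen. There are only finitely many possible outcomes, and $\V$ is an ultrafilter. Hence there is a single interval $I_i$ among these indices such that
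\[
h_{I_i}\text{ is almost surely }(L_{i-1},\tau)\text{-good}.
\]
Let $(u_i,f_i)$ be the chosen witness for $h_{I_i}$ when it is an $(L_{i-1},\tau)$-good density, and let $u_i=f_i=0$ otherwise. Define
\[
\mu_i=(L_{i-1},\infty)\lambda(u_i)\quad\text{and}\quad\bar\mu_i=\wlim_\V\mu_i .
\]
Thus $\mu_i$ is the restriction of the profile of $u_i$ to the sizes greater than $L_{i-1}$. It is a function of $(x_t)_{t\in I_i}$, and by \eqref{E:norm} it takes values in the unit ball of $\ell_2$. Choose $L_i>L_{i-1}$ such that
\begin{equation}\label{E:tail}
\|(L_i,\infty)\bar\mu_i\|_{\ell_2}<1/n_j .
\end{equation}
This completes the recursion.

Let $i<i'$. The vector $\bar\mu_{i'}$ has norm at most one and is supported in $(L_{i'-1},\infty)\subset(L_i,\infty)$. By (S2) and \eqref{E:tail},
\[
\lim_\V\langle\mu_i,\mu_{i'}\rangle=\langle\bar\mu_i,\bar\mu_{i'}\rangle<1/n_j .
\]
So almost surely $\langle\mu_i,\mu_{i'}\rangle\leqslant1/n_j$ for all $i\neq i'$. Moreover, $\|u_i\|_l\leqslant2/m_l$ for $l\leqslant L_{i-1}$, and $\|u_i\|_l=\mu_i(l)$ for $l>L_{i-1}$. Hence the hypotheses of Proposition \ref{P:ris} hold almost surely. Put
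\[
h=\frac1{n_j}\sum_{i=1}^{n_j}h_{I_i},\qquad y=\frac{m_j}{n_j}\sum_{i=1}^{n_j}u_i,\qquad g=\frac1{m_j}\sum_{i=1}^{n_j}f_i .
\]
The following statements hold almost surely. The vector $y$ satisfies Definition \ref{D:exact}(i), by Proposition \ref{P:ris}. The functional $g$ satisfies (ii), by \eqref{E:dual}. Finally, the supports of the $h_{I_i}$ are disjoint, so $yg=\frac1{n_j}\sum_iu_if_i$ and
\[
\|(h-2yg)^+\|_{\ell_1}=\frac1{n_j}\sum_{i=1}^{n_j}\|(h_{I_i}-2u_if_i)^+\|_{\ell_1}\leqslant\frac1{m_j}.
\]
Therefore $h$ is almost surely $j$-exact. The vector
\[
a=\sum_{i=1}^{n_j}(n_j\,\#I_i)^{-1/p}\sum_{t\in I_i}e_t
\]
belongs to $S$, and almost surely $|x(a)|^p=h$.
\end{proof}

For a single block sequence we obtain the statement announced in the introduction.

\begin{cor}
For every normalized block sequence $(z_k)_k$ in $\ell_p$ and every $j\in\N$, there are scalars $a_1,\ldots,a_d$ and an infinite set $M\subset\N$ such that $\sum_{i=1}^da_iz_{k_i}\in C_j$ for all $k_1<\cdots<k_d$ in $M$.
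\end{cor}

\begin{proof}
Apply Lemma \ref{L:array} to the trivial system with $a^i_k=z_k$, and then apply Theorem \ref{T:exact}. We obtain $a_1,\ldots,a_d$ such that the set $A$ of tuples $(k_1,\ldots,k_d)$ with $\sum_ia_iz_{k_i}\in C_j$ belongs to $\U^d$. Choose the elements of $M$ recursively, so that for every increasing tuple of $s\leqslant d$ chosen integers, $\U^{d-s}$-almost all of its extensions lie in $A$.
\end{proof}

\section{The equivalent norm on $\ell_p$ and its asymptotic models.}

Fix $n\in\N$, $0<\alpha\leqslant1\leqslant\beta$ and $0<\ee<1$. Let $(v_k)_k$ be a normalized $1$-unconditional basis of a Banach space $V$, and assume that
\begin{equation}\label{E:V}
\alpha\|c\|_p\leqslant\Big\|\sum_kc_kv_k\Big\|_V\leqslant\beta\|c\|_p\quad\text{whenever }\#\supp c\leqslant n .
\end{equation}
This always holds with $\alpha=1/n$ and $\beta=n$. Choose $j_0$ such that $\eta=\eta_{j_0}$ satisfies $n^2\eta\leqslant\ee/2$.

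We say that the elements of $C^*_{j_0+k}$ have \emph{size} $k$. For $x\in\ell_p$ define
\begin{equation}\label{E:newnorm}
\iii{x}=\max\bigg\{\alpha\|x\|_p,\ \sup\Big\|\sum_{q=1}^d\langle f_q,x\rangle v_{k_q}\Big\|_V\bigg\}.
\end{equation}
The supremum is taken over all $d\leqslant n$ and all $f_1<\cdots<f_d$ with sizes $k_1<\cdots<k_d$. The $f_q$ are disjointly supported unit vectors of $\ell_{p'}$, so $\sum_q|\langle f_q,x\rangle|^p\leqslant\|x\|_p^p$. By \eqref{E:V} we conclude that
\[
\alpha\|x\|_p\leqslant\iii{x}\leqslant\beta\|x\|_p .
\]
The norm $\iii{\cdot}$ is $1$-unconditional, because the sets $C_j^*$ are invariant under changes of signs.

\begin{lem}\label{L:layer}
Let $c\in c_{00}$ with $\#\supp c\leqslant n$, and let $(x_k)_{k\in\supp c}$ be successive vectors with $x_k\in C_{j_0+k}$. Then
\[
\Big\|\sum_kc_kv_k\Big\|_V\leqslant\iii{\sum_kc_kx_k}\leqslant\Big(1+\frac\ee2\Big)\Big\|\sum_kc_kv_k\Big\|_V .
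\]
\end{lem}

\begin{proof}
Put $x=\sum_kc_kx_k$ and $\nu=\|\sum_kc_kv_k\|_V$. For the lower estimate, use the functionals $x_k^*$, $k\in\supp c$, in \eqref{E:newnorm}.

For the upper estimate, note first that $\alpha\|x\|_p=\alpha\|c\|_p\leqslant\nu$. Let $f_1<\cdots<f_d$ have sizes $k_1<\cdots<k_d$, where $d\leqslant n$. By Proposition \ref{P:disjoint},
\[
|\langle f_q,x\rangle|\leqslant|c_{k_q}|+\eta\sum_k|c_k|\leqslant|c_{k_q}|+n\eta\nu .
\]
The sizes are distinct and $(v_k)_k$ is $1$-unconditional, so
\[
\Big\|\sum_{q=1}^d\langle f_q,x\rangle v_{k_q}\Big\|_V\leqslant\Big\|\sum_{q=1}^dc_{k_q}v_{k_q}\Big\|_V+n^2\eta\nu\leqslant\Big(1+\frac\ee2\Big)\nu .\qedhere
\]
\end{proof}

\begin{thm}\label{T:general}
Let $X$ be $\ell_p$ with the norm \eqref{E:newnorm}. Let $Z$ be an infinite dimensional subspace of an iterated asymptotic model of $X$. Then $Z$ contains a weakly null sequence $(z_k)_k$ such that
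\[
(1-\ee)\Big\|\sum_kc_kv_k\Big\|_V\leqslant\Big\|\sum_kc_kz_k\Big\|_Z\leqslant(1+\ee)\Big\|\sum_kc_kv_k\Big\|_V
\]
whenever $\#\supp c\leqslant n$.
\end{thm}

\begin{proof}
By Proposition \ref{P:models} we may assume that $Z$ is a subspace of $(\ell_p,\iii{\cdot}_\bx)$ for some system $\bx$. By the usual gliding hump argument, there are $b^1<b^2<\cdots$ in $S$ and vectors $\tilde b^i\in Z$ with
\[
\sum_i\|b^i-\tilde b^i\|_p<\frac{\ee}{2\beta}.
\]
By Remark \ref{R:block}, $(x(b^i))_{i>r}$ is a system for every $r$. Applying Theorem \ref{T:exact} repeatedly to these systems, we find $a^1<a^2<\cdots$ in $S$ such that the vectors $w_k=\sum_ia^k_ib^i$ satisfy
\[
x(w_k)\in C_{j_0+k}\quad\text{almost surely, for each }k .
\]

Let $\#\supp c\leqslant n$ and $\nu=\|\sum_kc_kv_k\|_V$. Almost surely the vectors $x(w_k)$, $k\in\supp c$, satisfy the hypothesis of Lemma \ref{L:layer}. Taking the limit along $\V$ we obtain
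\[
\nu\leqslant\iii{\sum_kc_kw_k}_\bx\leqslant\Big(1+\frac\ee2\Big)\nu .
\]
Put $z_k=\sum_ia^k_i\tilde b^i\in Z$. The $a^k$ are disjointly supported and $|a^k_i|\leqslant1$, so $\sum_k\|z_k-w_k\|_p<\ee/(2\beta)$. In particular $(z_k)_k$ is weakly null, and
\[
\iii{\sum_kc_k(z_k-w_k)}_\bx\leqslant\frac\ee2\max_k|c_k|\leqslant\frac\ee2\,\nu .
\]
The last two displayed estimates give the result.
\end{proof}

We can now prove the theorem stated in the introduction.

\begin{proof}[Proof of the Theorem]
It suffices to prove (ii). Choose $0<\delta<1$ with $D(1-\delta)/(1+\delta)\geqslant D-\ee$. We use the norm \eqref{E:newnorm} with $\delta$ in place of $\ee$, and with $(v_k)_k$ the unit vector basis of a suitable $\ell_r$. Given $Z$ as in (ii), let $(z_k)_k$ be provided by Theorem \ref{T:general}. Let $T:Z\to\ell_p$ satisfy $\|z\|_Z\leqslant\|Tz\|_p\leqslant K\|z\|_Z$ for all $z\in Z$. Below, $\mathbb{E}$ denotes the average over all choices of signs $\sigma_1,\ldots,\sigma_n$.

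\noindent{\em Case 1: $p\leqslant2$.} Choose $n$ and $1\leqslant r<p$ with $n^{1/r-1/p}=D$. Then \eqref{E:V} holds with $\alpha=1$ and $\beta=D$. For scalars we have $\mathbb{E}|\sum_k\sigma_kt_k|^p\leqslant(\sum_kt_k^2)^{p/2}\leqslant\sum_k|t_k|^p$. Applying this in each coordinate gives
\[
(1-\delta)n^{1/r}\leqslant\bigg(\mathbb{E}\Big\|\sum_{k=1}^n\sigma_kTz_k\Big\|_p^p\bigg)^{1/p}\leqslant\Big(\sum_{k=1}^n\|Tz_k\|_p^p\Big)^{1/p}\leqslant K(1+\delta)n^{1/p}.
\]

\noindent{\em Case 2: $p>2$.} Choose $n$ and $p<r<\infty$ with $n^{1/p-1/r}=D$. Then \eqref{E:V} holds with $\alpha=1/D$ and $\beta=1$. The scalar inequalities are now reversed, and so
\[
(1-\delta)n^{1/p}\leqslant\Big(\sum_{k=1}^n\|Tz_k\|_p^p\Big)^{1/p}\leqslant\bigg(\mathbb{E}\Big\|\sum_{k=1}^n\sigma_kTz_k\Big\|_p^p\bigg)^{1/p}\leqslant K(1+\delta)n^{1/r}.
\]

In both cases $K\geqslant D(1-\delta)/(1+\delta)\geqslant D-\ee$. In Case 2 we finally multiply the norm by $D$, which does not affect any Banach--Mazur distance.
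\end{proof}

A single norm can also accommodate all unconditional bases of a given length.

\begin{cor}\label{C:universal}
Let $n\in\N$ and $\ee>0$. There is an equivalent norm on $\ell_p$ such that every infinite dimensional subspace $Z$ of every iterated asymptotic model has the following properties.
\begin{itemize}
\item[(i)] Every normalized $1$-unconditional basis of length $n$ is $(1+\ee)$-equivalent to a sequence in $Z$.
\item[(ii)] For every $1\leqslant r\leqslant\infty$, the space $Z$ has a spreading model whose first $n$ terms are $(1+\ee)$-equivalent to the unit vector basis of $\ell_r^n$.
\end{itemize}
\end{cor}

\begin{proof}
Let $V$ be the $c_0$-sum of the spaces $\ell_r$, for rational $r\geqslant1$, and of a dense sequence of norms on $\mathbb{R}^n$ for which the unit vector basis is normalized and $1$-unconditional. Let $(v_k)_k$ enumerate the union of their unit vector bases. Apply Theorem \ref{T:general} with $\alpha=1/n$, $\beta=n$ and a sufficiently small value in place of $\ee$. For (i), take the terms of $(z_k)_k$ that correspond to a finite dimensional summand close to the given basis. For (ii), normalize the subsequence of $(z_k)_k$ that corresponds to a summand $\ell_s$ with $1/s$ close to $1/r$, and pass to a spreading model.
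\end{proof}

Our arguments leave the following questions open.

\begin{problem}
Let $X$ be a separable super-reflexive space and let $K>1$. Is there an equivalent norm on $X$ such that no spreading model is $K$-isomorphic to any $\ell_r$? What about $X=L_p$, for $1<p<\infty$ and $p\neq2$?
\end{problem}

\begin{problem}
Can the norm in the Theorem be chosen invariant under permutations of the unit vector basis? For the distortion of subspaces of $\ell_2$ this is possible, by a result of B. Maurey \cite{M}.
\end{problem}

\begin{problem}
Does the Theorem remain true for the higher order spreading models of \cite{AKT}? The vectors that generate these models may have interlaced supports, whereas Proposition \ref{P:ris} requires successive vectors.
\end{problem}

\end{document}
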